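# Trapped two-component Fermi gases with any number of particles: Position partners, momentum partners, and rigorous bounds on the molecular condensate fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blume and Daily proposed a measure of the molecular condensate fraction and evaluated it for trapped Fermi gases with up to six atoms. We show that this measure does not extend to general states or particle numbers, and replace it by bounds that hold for all of them. The input is the fraction $p_x$ of atoms with a nearby partner in position images and the fraction $p_k$ with a partner of nearly opposite momentum in momentum images. The two measurements are incompatible. Nevertheless, the Pauli principle forces the fraction of pairs with both properties to lie between $p_x+p_k-1$ and $\min(p_x,p_k)$, up to an explicit error that does not grow with the system size. This yields a lower bound of order $N$ on the largest eigenvalue of the two-body density matrix, with an optimal threshold. We also prove that a dilute gas condenses completely into a given nodeless molecular state if and only if its partner distributions, in position and in momentum, approach those of one such molecule.

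## I. Introduction

A gas of $N$ fermions is pair condensed if its two-body density matrix has an eigenvalue of order $N$ [1]. Applying this definition is difficult for two reasons. First, the matrix depends on twelve coordinates. It can be diagonalized for model systems [2,3], and its long-distance limit can be computed for the homogeneous gas [4], but a trap cuts off that limit. Second, experiments record positions or momenta of atoms rather than the matrix itself.

Blume and Daily [5] addressed the first difficulty by tracing out the relative coordinate of a pair. They defined a condensate fraction $N_{\rm cond}$ from the remaining occupation numbers. For $N\le6$, they found numerically that $N_{\rm cond}$ approaches 1 at small positive scattering length $a_s$, while the pair momentum distribution develops a narrow peak. They suggested this peak as a criterion for condensation. Their measure has since been applied in two dimensions [6].

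Several approaches address the second difficulty. Field ramps [7] depend on the ramp dynamics. Correlations between opposite momenta signal condensation in particular models [8,9], but, as shown below, not in general states. Interferometric proposals [10,11] access pair coherence through additional Bragg pulses. Pairing witnesses [12] detect a property weaker than condensation, and the general eigenvalue inequalities of Refs. [1,13] are upper bounds.

Closest to our approach are Refs. [14,15], which combine position and momentum correlations to bound the entanglement or fidelity of few-atom lattice states. We take the idea of using both kinds of image from them. Such images are now recorded with single-atom and spin resolution in the continuum [16–18]. We know of no earlier lower bound on the condensate fraction from these images that holds for arbitrary states, uniformly in $N$.

This paper treats arbitrary states of a two-component Fermi gas and obtains four results.

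(i) $N_{\rm cond}$ is negative for $10+10$ ideal fermions. It can diverge to $-\infty$ for almost fully condensed states and approach 1 for uncondensed ones.

(ii) Position and momentum images bound the number of small, slow pairs from both sides, and the condensate fraction from below.

(iii) For dilute molecules, the images give a necessary and sufficient criterion for complete condensation.

(iv) The occupation of the lowest center-of-mass oscillator orbital counts molecules only, up to an explicit error, under a condition that position images can check.

Section II defines the observables, Sec. III states the results, and Sec. IV concludes. Appendices A–C contain the proofs.

## II. Theoretical background

### A. States and density matrices

We consider $N_1$ spin-up and $N_2\le N_1$ spin-down atoms, with $N=N_1+N_2$. We set $\hbar$ and the oscillator length to 1. The normalized state $\psi$ is antisymmetric within each component and otherwise arbitrary. Mixed states are included by purifying them with a spectator variable.

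Let $\rho_{12}$ be the density matrix of one spin-down and one spin-up atom, with unit trace. Yang's condensate fraction is
$$
n_0=\|G\|,\qquad G=N_1\rho_{12}, \tag{1}
$$
where $\|G\|$ is the largest eigenvalue. It obeys $n_0\le1$. Indeed, a normalized pair annihilator in Schmidt form satisfies
$$
\Big\|\sum_\beta\lambda_\beta c_{\beta\uparrow}c_{\beta\downarrow}\psi\Big\|\le\sum_\beta\lambda_\beta\|c_{\beta\downarrow}\psi\|\le\sqrt{N_2}.
$$
Any mixture of products of a spin-up and a spin-down Slater determinant has $n_0\le1/N_2$.

We write $\vec R$ and $\vec r$ for the center-of-mass and relative coordinates of a pair, and $\vec K$ for its total momentum. The reduced density matrix of Ref. [5] is $\rho_{\rm red}={\rm Tr}_{\vec r}\,\rho_{12}$. For rotationally invariant states, its eigenvalues $N_{qlm}$, ordered decreasingly in $q$, define
$$
N_{\rm cond}=1-\frac{\max_{(ql)\ne(00)}\sum_mN_{qlm}}{N_{000}}. \tag{2}
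$$

### B. Position and momentum partners

Single out one spin-down atom, with position $\vec x$ and momentum $\vec k$, and label the spin-up atoms by $j$. Choose a distance $b$ and a momentum $\kappa$, and define the projectors
$$
P_j=\mathbf 1(|\vec x-\vec x_j|<b),\qquad Q_j=\mathbf 1(|\vec k+\vec k_j|<\kappa).
$$
Because $\vec r$ and $\vec K$ commute, $\Pi_j=P_jQ_j$ is a projector. However, $P_j$ does not commute with $Q_{j'}$ for $j'\neq j$. We omit the index when these operators act on a single pair.

The events that the atom has a position partner or a momentum partner, and their probabilities, are
$$
E=1-\prod_j(1-P_j),\quad F=1-\prod_j(1-Q_j),\quad p_x=\langle E\rangle,\quad p_k=\langle F\rangle. \tag{3}
$$
Each image gives a fraction in $[0,1]$ whose mean is $p_x$ or $p_k$. Accuracy $\epsilon$ therefore requires $O(\epsilon^{-2})$ images, independently of $N$.

Neither kind of image shows
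$$
w=\sum_j\langle\Pi_j\rangle={\rm Tr}(G\Pi),
$$
the number of pairs per spin-down atom that are both small and slow. Our error parameter is
$$
\eta=\frac{N_1(N_1-1)}{N_2}\,v,\qquad v=\frac{|B_b||B_\kappa|}{(2\pi)^3}=\frac{2}{9\pi}(b\kappa)^3, \tag{4}
$$
where $|B_b|$ is the volume of a ball of radius $b$. For a cloud of radius $L$ and Fermi momentum $k_F$, one takes $b\propto1/k_F$ and $\kappa\propto1/L$. Then $\eta$ stays bounded as $N\to\infty$ at fixed $N_1/N_2$.

## III. Results

### A. Limits of the ratio measure

Appendix C derives three examples with $N_1=N_2=M$.

**Closed shells.** The ideal trapped gas with $M=10$ has
$$
N_{\rm cond}=-\frac{11}{37}. \tag{5}
$$

**Condensed states.** Place $M=\lceil\nu d\rceil$ pairs, with $0<\nu\le1$, in Yang's pairing state on the $d$ orbitals of the lowest $s$ oscillator shells. For $s>54/\nu$,
$$
n_0\ge1-\nu,\qquad N_{\rm cond}\le1-\frac{\nu s}{54}. \tag{6}
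$$
Since $s\propto N^{1/3}$, the measure diverges even if 99% of the pairs are condensed. The case $\nu=1$ is the closed-shell ideal gas, for which Ref. [5] expected the limit 0.

**Uncondensed states.** For every $M$ there is a family of rotationally invariant mixtures of Slater determinants with
$$
N_{000}\to\frac1M,\qquad N_{\rm cond}\to1,\qquad n_0\le\frac1M. \tag{7}
$$
Their pair momentum distribution consists of the Gaussian peak of an ideal molecular condensate, with the correct weight $1/M$, and a well separated feature at large $K$.

These examples do not contradict the few-body data of Ref. [5]. They show that neither Eq. (2) nor a narrow momentum peak is a general criterion. In the last example, the atoms with opposite momenta are far apart.

### B. Pairs that are both small and slow

With $[t]_+=\max(t,0)$, define
$$
c(p,p')=\sqrt{\max(p,p')}\,\Big[\sqrt{pp'}-\sqrt{(1-p)(1-p')}\Big]_+ .
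$$
This function is positive exactly when $p+p'>1$.

**Result 1.** *For every state and all $b,\kappa>0$,*
$$
p_x+p_k-1-\sqrt{8\eta}\ \le\ w\ \le\ (1+\eta)\min(p_x,p_k), \tag{8}
$$
$$
w\ge c(p_x,p_k)^2-\eta. \tag{9}
$$

For $\eta=0$, Eq. (8) reduces to Fréchet's bounds for two classical events. An atom that has both kinds of partner thus has, up to the stated error, the same partner in both. In particular, if $p_x$ is close to 1 and $\eta$ is small, then $w\approx p_k$.

The leading terms of Eq. (8) are optimal for every $N_1=N_2$. To see this, take copies of any one-pair state, displaced far from one another in $\vec R$ and in relative momentum. These displacements commute with $P$ and $Q$, so $(p_x,p_k,w)$ approaches the one-pair values $(\langle P\rangle,\langle Q\rangle,\langle PQ\rangle)$. Every triple allowed by Fréchet's bounds occurs in this way.

The proof uses the geometry only through the phase-space volume $v$. It therefore applies in any dimension and in two further settings.

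*Periodic box of volume $V$.* Let $Q$ select $\vec K=0$, so that $v=|B_b|/V$. With $\rho^{(b)}_{\rm red}={\rm Tr}_{\vec r}(P\rho_{12})$,
$$
w=\frac{N_1}{V}\iint\rho^{(b)}_{\rm red}(\vec R\,',\vec R)\,d^3R\,d^3R' .
$$
This is the off-diagonal long-range order parameter for pairs smaller than $b$. Tight binding is not needed. For example, a balanced gas with $k_Fb=1$ has $\eta<2/(9\pi)$. If images gave $p_x=0.5$ and $p_k=0.9$, Eq. (9) would prove $w>0.10$.

*Periodic lattice with $V$ sites.* Let $P$ select equal sites and $Q$ zero total quasimomentum, so that $v=1/V$. Now $\Pi$ has rank one, and hence $n_0\ge w$.

On the lattice, Eq. (9) is an equality for every number-projected BCS state of $M$ pairs $(\vec k,-\vec k)$. Such a state has $p_k=1$. At $\vec K\ne0$, its matrix $G$ is diagonal in the two momenta and has trace $M-1$. Therefore $c^2=p_x={\rm Tr}(GP)=w+(M-1)/V=w+\eta$.

### C. Molecular condensate fraction

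In a trap, $\Pi$ has infinite rank. We therefore choose a region $\Omega_x$ of position space and a region $\Omega_k$ of momentum space, both bounded and open. Let $\tilde p_x$ be the fraction of spin-down atoms that lie in $\Omega_x$ and have a position partner. Define $\tilde p_k$ in the same way.

**Result 2.** *For every state,*
$$
n_0\ \ge\ \frac1{\mathcal D}\Big[c(\tilde p_x,\tilde p_k)-\sqrt\eta\,\Big]_+^2,\qquad \mathcal D=v\,\frac{|\Omega_x||\Omega_k|}{(2\pi)^3}. \tag{10}
$$

The number $\mathcal D$ counts the pair states that fit into the four windows. It is independent of $N$ when $|\Omega_x|\propto L^3$, $|\Omega_k|\propto k_F^3$, and $b,\kappa$ scale as in Sec. II B. Equation (10) then certifies an eigenvalue of order $N$, whatever the temperature or interaction.

The threshold $\tilde p_x+\tilde p_k>1$ cannot be lowered, however small $\eta$ is. For $N_1=N_2$, localize one atom of each spin in each of $N_2$ small disjoint balls in $\Omega_x$. This Slater state has $\tilde p_x=1$. The analogous construction with opposite momenta gives $\tilde p_k=1$. Every mixture of the two has $\tilde p_x+\tilde p_k\ge1$ and $n_0\le1/N_2$.

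Near complete condensation, the factor $1/\mathcal D$ can be removed by using more of the images. Pick a spin-down atom at random and, if it has position partners, pick one of them at random. Let $\mu_x(X)$ be the density of their two positions, $X\in\mathbb R^6$. Its integral is $p_x$. Define $\mu_k$ likewise from the momentum images.

For a normalized pair function $\varphi(X)\ge0$ with Fourier transform $\hat\varphi$, set
$$
\delta=\big\|\sqrt{\mu_x}-\varphi\big\|+\big\|\sqrt{\mu_k}-|\hat\varphi|\big\|+\sqrt{1-p_x}+\sqrt{1-p_k}+2\sqrt{3\eta}, \tag{11}
$$
$$
C_\varphi=\int d^6Y\Big(\int[\varphi(X)\varphi(X+Y)]^{5/2}d^6X\Big)^{2/3}.
$$

**Result 3.** *For every state,*
$$
n_0\ge\langle\varphi|G|\varphi\rangle\ge1-2C_\varphi\,\delta^{1/3}-4\delta. \tag{12}
$$
*Conversely, if $1-\langle\varphi|G|\varphi\rangle$, $\|(1-\Pi)\varphi\|$ and $\eta$ are all at most $\epsilon\le1/2$, then*
$$
\delta\le21\sqrt\epsilon. \tag{13}
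$$

Consider the molecular state
$$
\varphi=L^{-3/2}\chi(\vec R/L)\,\frac{e^{-r/a_s}}{\sqrt{2\pi a_s}\,r}, \tag{14}
$$
where $\chi\ge0$ is normalized, bounded, and decays at least exponentially. This includes the Gaussian orbital of Ref. [5] and the Thomas–Fermi profile. The constant $C_\varphi$ is then finite and independent of $a_s$, $L$ and $N$.

Suppose that $N(a_s/L)^3\to0$ with $N_1/N_2$ bounded. Choose $b=ta_s$ and $\kappa=t/L$, with $t\to\infty$ slowly enough that $t^6N(a_s/L)^3\to0$. Then $\eta\to0$ and $\|(1-\Pi)\varphi\|\to0$, so Result 3 gives
$$
\langle\varphi|G|\varphi\rangle\to1\quad\Longleftrightarrow\quad\delta\to0. \tag{15}
$$
Complete molecular condensation is thus equivalent to both partner distributions approaching those of one molecule. This holds at fixed $N$ and for $N\to\infty$. The link between condensation and momentum distributions observed in Ref. [5] becomes an exact criterion once the position data are added.

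### D. Lowest orbital of the reduced density matrix

Position images also determine when $\rho_{\rm red}$ can be read as a density matrix of molecules. Let $\chi_\sigma(\vec R)\propto e^{-R^2/\sigma^2}$ be normalized. For $\sigma=1$, this is the trap ground state of a molecule.

**Result 4.** *For every state,*
$$
0\le N_1\langle\chi_\sigma|\rho_{\rm red}-\rho^{(b)}_{\rm red}|\chi_\sigma\rangle\le8\big(\sqrt{1-p_x}+\sqrt{\eta_\sigma}\big)^2, \tag{16}
$$
*where*
$$
\eta_\sigma=\frac{4}{3\sqrt\pi}\,\frac{N_1(N_1-1)}{N_2}\Big(\frac b\sigma\Big)^3 .
$$

In a dilute gas with $p_x\approx1$, the large pairs therefore contribute negligibly to this occupation, although they outnumber the molecules by a factor $N_1-1$. Reference [5] anticipated this and checked it numerically for four atoms. Equation (7) shows that smallness of the other occupation numbers cannot replace the condition on $p_x$.

## IV. Conclusions

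We have bounded the pair condensate fraction of an arbitrary two-component Fermi gas by quantities that are counted in position and momentum images. The bounds are uniform in the particle number and have an optimal threshold. For dilute molecules they characterize complete condensation.

These are statements about states. They do not prove that the ground state of a particular Hamiltonian is condensed, and they do not revise the energies of Ref. [5]. The constants in Eqs. (10) and (12) are conservative, and would need sharpening for precision estimates in a trap.

## Appendix A: Pauli estimates and proofs of Results 1 and 2

Let $E_j$ and $F_j$ be defined as in Eq. (3), with atom $j$ left out of the products. Then
$$
E=P_j+(1-P_j)E_j,\qquad F=Q_j+(1-Q_j)F_j. \tag{A1}
$$
Let $A=\sum_jP_j$ count the position partners, and put $A_j=A-P_j$. We first show that
$$
\sum_j\|P_jF_j\psi\|^2\le\eta,\qquad Q_jA_jQ_j\le\eta\,Q_j. \tag{A2}
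$$
Both estimates use the standard one-atom trace formula [19]: for $a\ge0$ and a set $Z$ of momenta,
$$
{\rm tr}\big[\mathbf 1_Z(\vec k)\,a(\vec x)\,\mathbf 1_Z(\vec k)\big]=\frac{|Z|}{(2\pi)^3}\int a. \tag{A3}
$$

For the first estimate, fix the position of atom $j$ and the momenta of all other spin-up atoms. Then $P_j$ restricts $\vec x$ to a ball, and $F_j$ restricts $\vec k$ to a union of $N_1-1$ balls. By Eq. (A3), the positive one-atom operator $F_jP_jF_j$ has trace at most $(N_1-1)v$.

The wave function is still antisymmetric in the spin-down atoms, so its one-body density matrix is at most $1/N_2$ times its squared norm. Integrating over the fixed variables and summing over $j$ gives $\eta$. The same bound holds with $F_j\mathbf 1_{\Omega_k}(\vec k)$ in place of $F_j$, since this only shrinks $Z$.

For the second estimate, fix the momentum of atom $j$ and the positions of the other spin-up atoms. Then $Q_jA_jQ_j$ is a positive one-atom operator with trace $(N_1-1)v\le\eta$, which bounds its norm.

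Every argument in this appendix also holds with positions and momenta interchanged.

**Basic decomposition.** By Eq. (A1),
$$
P_jF\psi=g_j+z_j,\qquad g_j=\Pi_j\psi,\qquad z_j=(1-Q_j)P_jF_j\psi. \tag{A4}
$$
The vectors $g_j$ and $z_j$ are orthogonal, and both vanish wherever $P_j=0$. Where $P_j=1$, we have $A_j=A-1$. Hence Eq. (A2) gives
$$
\sum_j\|g_j\|^2=w,\qquad\sum_j\|z_j\|^2\le\eta,\qquad\sum_j\langle g_j,(A-1)g_j\rangle\le\eta w. \tag{A5}
$$

**Upper bound in Eq. (8).** Put $S=\sum_j\Pi_j$, so that $ES=FS=S$. At each configuration, at most $A$ of the $g_j$ are nonzero. Thus $|S\psi|^2\le A\sum_j|g_j|^2$, and $\|S\psi\|^2\le(1+\eta)w$. It follows that
$$
w=\langle E\psi,S\psi\rangle\le\sqrt{p_x(1+\eta)w}.
$$
The same holds with $F$ and $p_k$.

**Lower bound in Eq. (8).** The vector $\xi=EF\psi-S\psi$ vanishes where $A=0$. Elsewhere $E=A^{-1}\sum_jP_j$, so
$$
\xi=\frac1A\sum_j\big[z_j-(A-1)g_j\big].
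$$
The Cauchy–Schwarz inequality gives
$$
\big(|z_j|+(A-1)|g_j|\big)^2\le A\big(|z_j|^2+(A-1)|g_j|^2\big). \tag{A6}
$$
Since the sum has at most $A$ nonzero terms, Eqs. (A5) and (A6) imply $\|\xi\|^2\le\eta(1+w)$.

Now let $\psi'=(1-F)\psi$, which is orthogonal to both $F\psi$ and $S\psi$. Then
$$
\begin{aligned}
0\le\langle\psi',(1-E)\psi'\rangle&=\langle\psi',(1-E)\psi\rangle+\langle\psi',EF\psi\rangle\\
&=1-p_x-p_k+w+\langle\xi,\psi\rangle+\langle\psi',\xi\rangle .
\end{aligned}
$$
So $w\ge p_x+p_k-1-2\|\xi\|$. This proves the bound for $w\le1$. For $w>1$ it is trivial.

**Equation (9).** We use the familiar angle estimate for two projectors [20]. Splitting $E\psi$ and $F\psi$ into parts parallel and orthogonal to $\psi$ gives
$$
\sqrt{p_x}\,\|EF\psi\|\ge|\langle E\psi,F\psi\rangle|\ge p_xp_k-\sqrt{p_xp_k(1-p_x)(1-p_k)}. \tag{A7}
$$
On the other hand, $E\le\sum_jP_j$ and Eqs. (A4) and (A5) give $\|EF\psi\|^2\le w+\eta$. These two bounds and their interchanged versions prove Eq. (9).

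**Equation (10).** Put $\tilde E=\mathbf 1_{\Omega_x}(\vec x)E$, $\tilde F=\mathbf 1_{\Omega_k}(\vec k)F$, and $W_j=\mathbf 1_{\Omega_x}P_jQ_j\mathbf 1_{\Omega_k}$. We have $\tilde E\le\sum_j\mathbf 1_{\Omega_x}P_j$ and
$$
\mathbf 1_{\Omega_x}P_j\tilde F\psi=W_j\psi+\mathbf 1_{\Omega_x}(1-Q_j)P_jF_j\mathbf 1_{\Omega_k}\psi .
$$
The triangle inequality and Eq. (A2) give
$$
\|\tilde E\tilde F\psi\|\le\sqrt{{\rm Tr}(GW^\dagger W)}+\sqrt\eta\le\sqrt{n_0\mathcal D}+\sqrt\eta .
$$
Here ${\rm Tr}\,W^\dagger W=\mathcal D$ by the six-dimensional form of Eq. (A3). Applying Eq. (A7) to $\tilde E$ and $\tilde F$, in both orders, completes the proof.

## Appendix B: Proofs of Results 3 and 4

Regard many-body vectors as functions of $X=(\vec x,\vec x_1)$ with values in the Hilbert space of the remaining variables. Define
$$
g=\sqrt{N_1}\,g_1,\qquad e=\sqrt{N_1}\,A^{-1/2}P_1\psi,
$$
and let $f$ be the momentum analog of $e$. Then $\|e(X)\|^2=\mu_x(X)$, the momentum density of $f$ is $\mu_k$, and $\|g\|^2=w$.

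The partial inner product $(\varphi|g)=\int\varphi(X)g(X)\,d^6X$ has squared norm $\langle\Pi\varphi|G|\Pi\varphi\rangle$. Since $0\le G\le1$,
$$
\Big|\,\|(\varphi|g)\|-\sqrt{\langle\varphi|G|\varphi\rangle}\,\Big|\le\|(1-\Pi)\varphi\|. \tag{B1}
$$

We may assume $\eta\le1$, since Eq. (12) is otherwise trivial. Then $w\le2$. Equation (A4) gives
$$
\frac{e-g}{\sqrt{N_1}}=A^{-1/2}P_1(1-F)\psi+A^{-1/2}\big[z_1-(\sqrt A-1)g_1\big].
$$
By permutation symmetry, $N_1$ times the squared norm of the first term is $\|E(1-F)\psi\|^2\le1-p_k$. For the second term, $\sqrt A-1\le A-1$ and Eqs. (A5) and (A6) bound the same quantity by $\eta(1+w)\le3\eta$. Thus
$$
\|e-g\|\le\sqrt{1-p_k}+\sqrt{3\eta},\qquad\|f-g\|\le\sqrt{1-p_x}+\sqrt{3\eta}. \tag{B2}
$$

**Equation (12).** Write $e(X)=\sqrt{\mu_x(X)}\,u(X)$ with $\|u(X)\|=1$, and put $e'=\varphi u$. Rescale $f$ pointwise in momentum space in the same way, to obtain a vector $f'$ with momentum density $|\hat\varphi|^2$. Both $e'$ and $f'$ are unit vectors. By Eqs. (11) and (B2),
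$$
\|e'-f'\|\le\|e'-g\|+\|f'-g\|\le\delta .
$$

Let $U_Y$ translate $X$ by $Y$. Its expectation depends only on the momentum density, so $\langle f',U_Yf'\rangle=\langle\varphi,U_Y\varphi\rangle$. This differs from $\langle e',U_Ye'\rangle$ by at most $2\delta$. With
$$
h(X,Y)=1-{\rm Re}\langle u(X),u(X+Y)\rangle\in[0,2],
$$
we obtain, for every $Y$,
$$
\int\varphi(X)\varphi(X+Y)\,h\,d^6X\le2\delta .
$$

Abbreviate $\varphi_Y=\varphi(X+Y)$. Because $\varphi\ge0$, we can write
$$
(\varphi\varphi_Y)^2h=(\varphi\varphi_Yh)^{1/3}\big[(\varphi\varphi_Y)^{5/2}h\big]^{2/3}.
$$
Hölder's inequality in $X$ then yields
$$
1-\|(\varphi|e')\|^2=\iint(\varphi\varphi_Y)^2h\,d^6X\,d^6Y\le(2\delta)^{1/3}2^{2/3}C_\varphi=2C_\varphi\delta^{1/3}.
$$

Finally, $\mu_x$ vanishes where $P=0$ and $\mu_k$ vanishes where $Q=0$. Hence
$$
\|(1-\Pi)\varphi\|\le\|(1-P)\varphi\|+\|(1-Q)\varphi\|\le\delta .
$$
Equation (B1) gives $\sqrt{\langle\varphi|G|\varphi\rangle}\ge\|(\varphi|e')\|-2\delta$, which implies Eq. (12).

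The constant $C_\varphi$ is unchanged by invertible linear changes of $X$, followed by normalization of $\varphi$. For Eq. (14), $\varphi^{5/2}$ is integrable with an exponentially growing weight, and so is its autocorrelation. Hölder's inequality then shows that $C_\varphi<\infty$.

**Equation (13).** Equations (B1) and (8) give $\|(\varphi|g)\|\ge1-2\epsilon$ and $1-4\epsilon\le w\le1+\epsilon$. If $u_0$ is a unit vector along $(\varphi|g)$, then
$$
\|g-\varphi u_0\|^2\le w+1-2(1-2\epsilon)\le5\epsilon .
$$
Equation (8) also gives $p_x,p_k\ge w/(1+\epsilon)\ge1-5\epsilon$. By Eq. (B2),
$$
\|\sqrt{\mu_x}-\varphi\|\le\|e-\varphi u_0\|\le(2\sqrt5+\sqrt3)\sqrt\epsilon,
$$
and the same bound holds in momentum space. Therefore $\delta\le(6\sqrt5+4\sqrt3)\sqrt\epsilon\le21\sqrt\epsilon$.

**Equation (16).** Let $T_j$ project the center of mass of pair $j$ onto $\chi_\sigma$. It commutes with $P_j$, so the middle expression in Eq. (16) equals $\sum_j\|T_j(1-P_j)\psi\|^2$. By Eq. (A1),
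$$
T_j(1-P_j)\psi=T_j(1-E)\psi+(1-P_j)T_jE_j\psi. \tag{B3}
$$

Let $|\alpha\rangle$, $\alpha\in\mathbb C^3$, be the coherent states with oscillator length $\sigma$. The product $|\alpha\rangle|-\alpha\rangle$ has center-of-mass state $\chi_\sigma$ and relative state $|\sqrt2\alpha\rangle$. Completeness of the relative states gives
$$
T_j=8\int\frac{d^6\alpha}{\pi^3}\,|\alpha\rangle\langle\alpha|\otimes\big(|-\alpha\rangle\langle-\alpha|\big)_j . \tag{B4}
$$
The vector $(1-E)\psi$ is antisymmetric in the spin-up atoms, so each orbital $|-\alpha\rangle$ is occupied at most once. Thus $\sum_j\|T_j(1-E)\psi\|^2\le8(1-p_x)$.

Next fix the positions of all spin-up atoms except $j$. Then $E_j$ restricts $\vec x$ to $N_1-1$ balls, so
$$
\langle\alpha|E_j|\alpha\rangle\le(N_1-1)|B_b|\,\pi^{-3/2}\sigma^{-3}.
$$
Apply the Pauli principle for the spin-down atoms to $E_j|\alpha\rangle\langle\alpha|E_j$, and integrate the other factor of Eq. (B4) to the identity. This gives $\sum_j\|T_jE_j\psi\|^2\le8\eta_\sigma$. The triangle inequality in Eq. (B3) finishes the proof.

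## Appendix C: Analytical examples

**Closed shells.** For $M=10$, $\rho_{12}=\mathcal P\otimes\mathcal P/100$, where $\mathcal P$ projects onto the lowest three shells. Two-atom states with $\Lambda$ oscillator quanta decompose into a pseudospin $J=\Lambda/2,\Lambda/2-1,\dots$ times a $U(3)$ multiplet of dimension
$$
\tfrac12(2J+1)(\Lambda/2-J+1)(\Lambda/2+J+2).
$$
If one atom carries $\Lambda/2+m$ quanta, the center of mass carries $n=\Lambda/2+m'$ quanta with probability $|d^J_{m'm}(\pi/2)|^2$, where $d^J$ is Wigner's rotation matrix. Summing over states with at most two quanta per atom gives the following weights, multiplied by 100.

| $\Lambda$ | $n=0$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|
| 0 | 1 | | | | |
| 1 | 3 | 3 | | | |
| 2 | 6 | 9 | 6 | | |
| 3 | 15/2 | 21/2 | 21/2 | 15/2 | |
| 4 | 45/8 | 15/2 | 39/4 | 15/2 | 45/8 |
| Sum | 185/8 | 30 | 105/4 | 15 | 45/8 |

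By $U(3)$ symmetry, $\rho_{\rm red}$ is constant on each shell. Hence $100N_{000}=185/8$. The heaviest multiplet is the $l=1$ triplet of the shell $n=1$, with weight 30. Equation (2) gives $1-240/185=-11/37$.

**Yang states.** Let $\phi_\beta$ be real orbitals spanning the lowest $s$ shells, let $\mathcal P$ project onto them, and let $d=s(s+1)(s+2)/6$. The state $(\sum_\beta c^\dagger_{\beta\uparrow}c^\dagger_{\beta\downarrow})^M|0\rangle$ is rotationally invariant. It is an equal superposition of all choices of $M$ doubly occupied orbitals. Counting these choices gives, as in Ref. [1],
$$
G=\frac{M-1}{d(d-1)}\,\mathcal P\otimes\mathcal P+\frac{d-M}{d-1}\,|\varphi_s\rangle\langle\varphi_s|,\qquad\varphi_s=\frac1{\sqrt d}\sum_\beta\phi_\beta\otimes\phi_\beta .
$$
Thus $n_0=1-(M-1)/d$.

The projector onto any normalized center-of-mass orbital $\chi$ has partial trace 8 over one atom, since $\int|\chi((\vec x+\vec y)/2)|^2d^3y=8$. Using $\mathcal P\otimes\mathcal P\le\mathcal P\otimes1$, we find $MN_{000}\le8+1=9$.

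All the weight of $\rho_{\rm red}$ lies in the shells $n\le2s-2$, which contain $s^2$ multiplets. One eigenmultiplet therefore has weight at least $s^{-2}$. If $M>9s^2$, it is not the $(00)$ multiplet, and so $N_{\rm cond}\le1-M/(9s^2)$. With $M\ge\nu s^3/6$, this proves Eq. (6).

**Slater mixtures.** Put the spin-down atoms in the coherent states $|m\zeta\rangle$ and the spin-up atoms in $|-m\zeta\rangle$, for $m=1,\dots,M$. Take $\sigma=1$ and $\zeta=te^{i\pi/4}\hat n$, and average over the direction $\hat n$. Then $n_0\le1/M$.

As $t\to\infty$, the orbitals become orthonormal, and $\rho_{12}$ approaches in trace norm the equal mixture of the products $|m\zeta\rangle|-m'\zeta\rangle$. The $M$ terms with $m=m'$ have center-of-mass state $\chi_1$. Every other term has a coherent center-of-mass state with mean momentum of order $t$ and $\tau=(m-m')^2t^2/2$ mean quanta.

The overlap of such a state with a copy whose axis is rotated by $\theta$ is $e^{-\tau(1-\cos\theta)}$. Expanding in Legendre polynomials shows that angular momentum $l$ has probability $(2l+1)e^{-\tau}i_l(\tau)$. The modified spherical Bessel functions $i_l$ decrease with $l$, the probabilities sum to 1, and $e^{-\tau}i_0\le1/(2\tau)$. Each probability is therefore at most
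$$
\min\Big\{\frac{2l+1}{2\tau},\frac{2l+1}{(l+1)^2}\Big\}\le\sqrt{2/\tau}.
$$
The terms with $m\ne m'$ thus have vanishing weight in every angular momentum channel, uniformly in $l$. Hence $N_{000}\to1/M$ and all other multiplet weights vanish uniformly, which proves Eq. (7).
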